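\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\SecH}{\operatorname{Sec}^H_k(\mathcal{G}_{n,d})}

\title{\textbf{Identifiability of Homoscedastic Gaussian Mixtures\\ from Moments of Every Order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the moment varieties of Gaussian mixtures with a common unknown covariance matrix are never defective for moments of order $d\geq4$. This completes the classification begun by Agostini, Am\'endola and Ranestad, who treated $d=3$. We then ask when the moment equations have a unique complex solution. For $d\geq5$ and at least two components, this happens for a general mixture exactly when there are more moments than parameters. For $d=4$ the same criterion holds with at least three components, except possibly in finitely many cases that we leave open.
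\end{abstract}

\section{Introduction}

The method of moments estimates the parameters of a distribution by solving polynomial equations. For mixture models, whether these equations determine the parameters is a question about secant varieties, and for Gaussian mixtures it has been studied in this form since \cite{AFS,ARS}. We consider \emph{homoscedastic} mixtures
\[
\lambda_1\mathcal N(p_1,\Sigma)+\dots+\lambda_k\mathcal N(p_k,\Sigma)
\]
on $\mathbb R^n$, where the weights, the means and the shared covariance matrix are all unknown. Their moments of order at most $d$ parametrize the homoscedastic secant variety $\SecH$ of \cite{AAR}. Put
\begin{equation}\label{eq:c}
m=\binom{n+1}{2},\qquad N_{n,d}=\binom{n+d}{d},\qquad c=c_{n,k,d}=N_{n,d}-(n+1)k-m .
\end{equation}
Thus $c$ is the number of moments minus the number of parameters.

The mixture is \emph{algebraically identifiable} if the general fiber of the complexified moment map is finite. It is \emph{rationally identifiable} if this fiber is one point up to relabelling the components. The moment variety is \emph{defective} if its dimension is smaller than both the number of parameters and the number of moments.

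Agostini, Am\'endola and Ranestad \cite{AAR} found all defective cases with $d=3$. They also settled algebraic identifiability for $k\leq n+1$ and for $n=1$, and rational identifiability for $k=2$. They left the classification for arbitrary $n,k,d$ open, and reported that their computations showed no other defective case.

\begin{example}
Take $n=2$ and $d=5$. There are $20$ moments and $3k+2$ parameters. The results of \cite{AAR} give finitely many solutions for $k\leq3$ and a unique one for $k\le 2$. We shall see that the solution is unique for all $k\leq5$. For $k=6$ there are finitely many solutions but more than one, and for $k\geq7$ there are infinitely many.
\end{example}

Our first main result, Theorem \ref{thm:dim}, completes the classification: \emph{for $d\geq4$ the variety $\SecH$ is never defective}. So algebraic identifiability holds exactly when $c\geq0$. Our second main result, Theorem \ref{thm:rat}, says that \emph{for $k\geq2$ and $d\geq5$, rational identifiability holds exactly when $c\geq1$}. For $d=4$ and $k\geq3$ we prove the same criterion outside a finite set of pairs $(n,k)$, all with $k\leq29$.

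The first theorem rests on an interpolation problem with one triple point and $k-1$ double points. This problem is solved in the plane \cite{CM}, and by Ballico for $n=3$ and $d\geq7$ (see the introduction of \cite{BB}). In arbitrary dimension, Galuppi and Mella \cite{GM}, building on Postinghel \cite{Po}, solved it for $k$ up to about $N_{n,d}/(n+1)-n$. We need it on both sides of the threshold $N_{n,d}/(n+1)-n/2$, and we use the differential Horace method of Alexander and Hirschowitz \cite{AH,BO}.

For ordinary secant varieties, uniqueness can be deduced from the singularities of tangent hyperplane sections \cite{CC,COV} or from non-defectivity \cite{MM}. The latter approach has been applied to Gaussian mixtures with unrelated covariances \cite{LAR,Bl}. These criteria do not apply directly here, since the components share a parameter and $\SecH$ is not a join. From \cite{CC} we take the idea of using the Hessians at the points of tangency. We use them to show that two decompositions of a general point would satisfy many linear relations.

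Section \ref{sec:tan} describes the tangent spaces of the moment varieties and states the known results we need. Section \ref{sec:fat} solves the interpolation problem. Section \ref{sec:id} contains the two main theorems, and Section \ref{sec:con} discusses the remaining cases.

\section{Moments and Tangent Spaces}\label{sec:tan}

We work over $\CC$. Let $R_d=\CC[u_1,\dots,u_n]/(u_1,\dots,u_n)^{d+1}$, let $V$ be the space of linear forms in $u$, and let $U=\operatorname{Sym}^2V$. We encode the mean $p_i$ by $L_i=p_i\cdot u$ and the covariance by $q=\frac12u^t\Sigma u$. In terms of moment generating functions, the moment map is
\[
M_{n,k,d}\colon(\CC\times V)^k\times U\to R_d,\qquad(\lambda,L,q)\mapsto e^q\sum_{i=1}^k\lambda_ie^{L_i}.
\]
We have dropped the condition $\sum\lambda_i=1$, which only replaces the image by a cone over it. Let $Y_{n,k,d}$ be the closure of the image. The general fiber has dimension
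\[
\Delta_{n,k,d}=(n+1)k+m-\dim Y_{n,k,d}.
\]
The map is equivariant for $GL(V)$, and for $U$ acting on $R_d$ by multiplication with $e^q$. In particular the rank of its differential does not depend on $q$.

The space $R_d$ is dual to the space of polynomials $f(x_1,\dots,x_n)$ of degree at most $d$, with $\langle g\,e^{L_i},f\rangle=(g(\partial)f)(p_i)$. Given $(\lambda,L)$, put
\[
y=\sum_i\lambda_ie^{L_i},\qquad A=\langle e^{L_1},\dots,e^{L_k}\rangle,\qquad T_0=A+VA,\qquad T=T_0+Uy .
\]
If all $\lambda_i$ are nonzero, $T$ is the image of the differential of $M_{n,k,d}$ at $(\lambda,L,0)$. Its annihilator is
\begin{equation}\label{eq:K}
K(\lambda,L)=\Big\{f\ :\ f(p_i)=0,\ \nabla f(p_i)=0\text{ for all }i,\quad\sum_i\lambda_i\operatorname{Hess}f(p_i)=0\Big\}.
\end{equation}

Write $\cL_{n,d}(a_1,\dots,a_j)$ for the vector space of polynomials of degree at most $d$ with multiplicity at least $a_i$ at the $i$-th of $j$ general points. Exponents denote repetition. For general $L$ we then have
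\begin{equation}\label{eq:triple}
K((1,0,\dots,0),L)=\cL_{n,d}(3,2^{k-1}).
\end{equation}

We use the following results.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(i)]
\item \textup{(Alexander--Hirschowitz \cite{AH,BO}.)} For $d\geq3$ the space $\cL_{n,d}(2^j)$ has dimension $\max\{N_{n,d}-(n+1)j,0\}$. The only exceptions are $(n,d,j)=(2,4,5)$, $(3,4,9)$, $(4,3,7)$, $(4,4,14)$, where the dimension is $1$.
\item \textup{(\cite[Theorem 1.1]{COV}.)} Let $d\geq4$ and $(n+1)k<N_{n,d}$. A general sum $\sum_{i=1}^k\lambda_ie^{L_i}\in R_d$ has no other expression of this form, unless $(n,k,d)=(2,9,6)$ or $(3,8,4)$.
\item \textup{(\cite[\S4.1]{AAR}.)} We have $\Delta_{n,k,3}\leq\max\{2,\ k-n-1,\ -c_{n,k,3}\}$.
\item \textup{(\cite[\S4.2]{AAR}.)} Mixtures with $k=2$ are rationally identifiable for $d\geq5$, but not for $d=4$.
\end{enumerate}
\end{theorem}

Both exceptions in (ii) have $c<0$.

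\section{Homoscedastic Secants and Fat Points}\label{sec:fat}

Besides the triple point we need a slightly larger scheme, which arises when a double point collides with a triple point. We say that $f$ satisfies the condition $3^+$ at the origin, in the direction $x_1$, if it contains no monomial of degree at most $2$, no monomial $x_1^2x_\nu$ with $1\leq\nu\leq n$, and no term $x_1^4$. These are $m+2(n+1)$ linear conditions. Affine changes of coordinates define $3^+$ at any point and in any direction.

\begin{proposition}\label{prop:fat}
Let $d\geq4$.
\begin{enumerate}[(a)]
\item We have $\dim\cL_{n,d}(3,2^{k-1})=\max\{c,0\}$.
\item If $c\geq0$ and $k\geq2$, then $\dim\cL_{n,d}(3^+,2^{k-2})=c$.
\item If $c\geq1$ and $k\geq m+2$, then a general member of $\cL_{n,d}(3,2^{k-1})$ has nondegenerate Hessian at each of the $k-1$ double points.
\end{enumerate}
\end{proposition}

The proof is by induction on $n$, and we first collect the numerical facts. For $n\geq2$ define integers $s,r,t,b$ by
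\[
N_{n-1,d}-\binom n2=ns+r,\quad0\leq r<n,\qquad t=k-s-r,\qquad b=c+s-1-r .
\]
Then $s\geq2$ and $c_{n-1,s,d}=r$. From $N_{n,d}=N_{n,d-1}+N_{n-1,d}$ we get
\begin{equation}\label{eq:b}
N_{n,d-1}-(n+1)(t+r+1)=b .
\end{equation}

\begin{lemma}\label{lem:num}
Let $n\geq2$ and $d\geq4$. Assume either that $-n\leq c\leq n$, or that $c=n+1$, $k\geq m+2$ and $(n,k,d)\neq(2,5,5)$.
\begin{enumerate}[(i)]
\item We have $t\geq1$. The dimension $\theta$ of $\cL_{n,d-2}(2^t,1)$ is $0$ if $c\leq n$, and at most $2$ if $c=n+1$.
\item We have $b\geq0$ and $\dim\cL_{n,d-1}(2^{t+r+1})=b$, with $b>0$ if $c\geq0$. The only exception is $(n,k,d)=(2,6,5)$, where $b=0$ and the dimension is $1$.
\item Suppose $c\geq1$ and $k\geq m+2$. If $d\geq5$, then $b\geq m$. If $d=4$, then $n\geq5$, $t+r\leq(n+1)(n+2)/6$ and $(n,t+r)\neq(5,7)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $b\geq s-2n$, and that $b\geq s-n+1$ if $c\geq1$. When $b>0$, the dimension in (ii) follows from \eqref{eq:b} and Theorem \ref{thm:known}(i).

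First let $d\geq5$. If $t\geq0$, Theorem \ref{thm:known}(i) gives $\theta=\max\{\theta_0,0\}$, where
\[
\theta_0=N_{n,d-2}-(n+1)t-1=c+s-1+n(r+1)-N_{n-1,d-1}.
\]
This includes the exceptional cases, since there the simple point kills the only section. Any bound $\theta_0\leq2$ also forces $t\geq1$. Seven pairs $(n,d)$ are checked directly:
\[
\begin{array}{c|ccccccc}
(n,d)&(2,5)&(2,6)&(2,7)&(2,8)&(2,9)&(3,5)&(4,5)\\\hline
(s,r)&(2,1)&(3,0)&(3,1)&(4,0)&(4,1)&(6,0)&(12,2)\\
c&0&-2,\,1&0,\,3&0,\,3&-2,\,1&-2,\,2&-4,\,1\\
b&c&c+2&c+1&c+3&c+2&c+5&c+9\\
\theta_0&c&c-2&c-1&c-3&c-2&c-7&c-12
\end{array}
\]
Among the entries with $b=0$, only the first is an exception in Theorem \ref{thm:known}(i). For all other pairs we have $s\geq\max\{2n+1,m+n-1\}$, which gives (ii) and (iii). For these pairs we also have $\theta_0\leq0$. Indeed, if $n=2$ then $\theta_0=c+1+r-s\leq0$. If $n\geq3$, then $s\leq N_{n-1,d}/n$ gives
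\[
\theta_0\leq n(n+1)-\frac{(n-1)(d-1)}{nd}N_{n-1,d-1}<1 .
\]

Now let $d=4$. Let $k_n$ be the integer part of $(n+2)(n+3)(n+4)/24-n/2$, that is, the largest $k$ with $c\geq0$. Then $s=k_{n-1}$, and we have
\[
\begin{array}{c|cccccccc}
n&2&3&4&5&6&7&8&9\\\hline
k_n&4&7&12&18&27&37&51&67\\
s&2&4&7&12&18&27&37&51\\
r&0&0&1&0&3&0&6&0
\end{array}
\]
In general $k_n-s$ differs from $(n+2)(n+3)/8-1/2$ by less than $1$. This estimate for $n\geq10$, and the table for $n\leq9$, give $k_n-s-r\geq n$. Hence $t\geq n$ if $c\leq n$, and $t=k_n-1-s-r\geq n-1$ if $c=n+1$. Quadrics singular at $t\leq n+1$ general points form a space of dimension $\binom{n+2-t}{2}$, so (i) follows.

For $n\geq5$ we have $s>2n$, so $b>0$. For $n\leq4$ the possible triples $(n,c,b)$ are $(2,0,1)$, $(3,1,4)$, $(3,-3,0)$ and $(4,0,5)$. None is exceptional, and none satisfies the hypothesis of (iii). Finally $t+r\leq k_n-s$. So (iii) follows from the table for $n=5,6$ and from the estimate for $n\geq7$.
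\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fat}]
For $n=1$, parts (a) and (b) are Hermite interpolation, and for (c) we take $(x-p_1)^3\prod_{i\geq2}(x-p_i)^2$. So let $n\geq2$. By adding or deleting double points, we may assume $-n\leq c\leq n$ in (a), $0\leq c\leq n$ in (b), and $1\leq c\leq n+1$ in (c).

\medskip\noindent\emph{Part (a).}
Write $x=(x',x_n)$ and $H=\{x_n=0\}$. Choose general points $p_1,\dots,p_s$ and $\gamma_1,\dots,\gamma_r$ in $H$, and $t$ general points outside $H$. For $\tau\neq0$, let $\mathcal K_\tau$ be the space of polynomials of degree at most $d$ that are triple at $p_1$ and singular at $p_2,\dots,p_s$, at the points $(\gamma_i,\tau)$, and at the $t$ outside points.

Let $f_\tau=g_\tau(x')+x_nh_\tau(x)\in\mathcal K_\tau$ be holomorphic at $\tau=0$. Then $g_\tau\in\cL_{n-1,d}(3,2^{s-1})$. By induction this space has dimension $r$, so evaluation at $\gamma_1,\dots,\gamma_r$ is injective on it. Since $f_\tau$ is singular at $(\gamma_i,\tau)$, Taylor's formula gives $g_\tau(\gamma_i)=f_\tau(\gamma_i,0)=O(\tau^2)$. Hence $g_\tau=O(\tau^2)$. Now divide the equations $f_\tau(\gamma_i,\tau)=0$ and $\nabla_{x'}f_\tau(\gamma_i,\tau)=0$ by $\tau$ and let $\tau\to0$. We find that $h_0|_H$ is singular at each $\gamma_i$. Therefore
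\begin{equation}\label{eq:limit}
\lim_{\tau\to0}\mathcal K_\tau\subseteq x_n\cR ,
\end{equation}
where $\cR$ is defined as follows. Let $\cR_0$ consist of the $h$ of degree at most $d-1$ that are singular at $p_1$ and at the outside points, and whose restriction to $H$ is singular at the $\gamma_i$. Then $\cR\subseteq\cR_0$ is the subspace vanishing at $p_2,\dots,p_s$.

Any $r+1\leq n$ points lie in a hyperplane. So $p_1$, the $\gamma_i$ and the outside points are $t+r+1$ general points of $\CC^n$. Let $\cR_1=\cL_{n,d-1}(2^{t+r+1})\subseteq\cR_0$ be the space of polynomials singular at all of them. By Lemma \ref{lem:num}(ii) these double points impose independent conditions, so
\[
\dim\cR_0=b+r=c+s-1 .
\]
This formula also holds for $(n,k,d)=(2,6,5)$. There $\cL_{2,4}(2^4)$ is the symmetric square of a pencil of conics. It restricts isomorphically onto the quartics on $H$ that are double at $p_1$, so $\gamma_1$ imposes two conditions.

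The kernel of the restriction of $\cR_0$ to $H$ is $x_n\cL_{n,d-2}(2^t,1)$, of dimension $\theta$. Each general point of $H$ imposes a new condition as long as the restricted system is nonzero. Hence $\dim\cR=\max\{c,\theta\}=\max\{c,0\}$ by Lemma \ref{lem:num}(i). Part (a) follows from \eqref{eq:limit} and semicontinuity.

\medskip\noindent\emph{Part (b).}
Omit $p_2$, and impose $3^+$ at $p_1$ in a general direction $x_1$ inside $H$. Then $g_\tau$ lies in $\cL_{n-1,d}(3^+,2^{s-2})$, which has dimension $r$ by induction. So the same argument applies, with the condition $h(p_2)=0$ replaced by $\partial_1^2h(p_1)=0$. It remains to see that this condition is nontrivial on $\cR_0$.

Suppose it is trivial. Then the Hessian at $p_1$ of every $h\in\cR_1$ vanishes on $H$. The space $\cR_1$ does not depend on $H$, and its points play symmetric roles. So this Hessian vanishes on every hyperplane through $p_1$ and $r$ of the other points. Since $\theta=0$ we have $t\geq n$, so there are at least three such hyperplanes, and the Hessian is zero. By symmetry $h$ is triple at all $t+r+1$ points. Its partial derivatives then lie in $\cL_{n,d-2}(2^t,1)=0$. Thus $\cR_1=0$, contrary to Lemma \ref{lem:num}(ii).

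\medskip\noindent\emph{Part (c).}
Suppose first that $(n,k,d)=(2,5,5)$. Multiply the conic through the five points by a general cubic that is singular at $p_1$ and passes through the other four. By B\'ezout's theorem the two curves meet transversally at those four points, as required.

In the other cases we follow the approach of \cite{Ba,Me}. We claim that some $h\in\cR_1$ has nondegenerate Hessian at one of the outside points. If $d\geq5$, then $b\geq m$, and part (a) in degree $d-1$ shows that this Hessian can be prescribed arbitrarily.

If $d=4$, homogenize and move that point to $[1:0:\dots:0]$. Write the other $t+r$ points as $[a_i:z_i]$. Since $t+r<m$, there is a nondegenerate quadric $Q$ through the points $[z_i]\in\mathbb P^{n-1}$. By Lemma \ref{lem:num}(iii) and Theorem \ref{thm:known}(i), there is a cubic form $F$ with $\nabla F(z_i)=-a_i\nabla Q(z_i)$ for all $i$. Then $x_0Q+F$ proves the claim (compare \cite[Theorem 4.1]{Me}).

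It follows that a general member of $\cR_0$ has nondegenerate Hessian at that outside point. We show that the same holds for $\cR$. Since $\theta<c$, the restriction of $\cR_0$ to $H$ has dimension at least $s$. It maps $H$ onto a nondegenerate variety of positive dimension, and a general hyperplane is spanned by its intersection with this variety. So a general $h\in\cR_0$ has $s-1$ zeros on $H$ that impose independent conditions on $\cR_0$. The tuples $(h,p_2,\dots,p_s)$, with the $p_i$ imposing independent conditions and $h(p_i)=0$, form an irreducible variety. We have just seen that it dominates $\cR_0$. Hence, for general $p_2,\dots,p_s$, a general member of $\cR$ is general in $\cR_0$.

Both sides of \eqref{eq:limit} have dimension $c$, so they are equal. Thus some member of $\mathcal K_\tau$ has nondegenerate Hessian at an outside point. As $\mathcal K_\tau$ has the generic dimension, this persists for general points. By symmetry it holds at each double point.
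\end{proof}

\section{Moment Identifiability}\label{sec:id}

\subsection{The dimension of the moment variety}

\begin{theorem}\label{thm:dim}
For all $n,k\geq1$ and $d\geq4$,
\[
\dim\SecH=\min\left\{(n+1)\Big(k+\frac n2\Big),\ \binom{n+d}{d}\right\}-1 .
\]
Hence the only defective homoscedastic moment varieties are those with $d=3$ found in \cite{AAR}.
\end{theorem}

\begin{proof}
The dimension of $K(\lambda,L)$ is upper semicontinuous and at least $\max\{c,0\}$. By \eqref{eq:triple} and Proposition \ref{prop:fat}(a), it takes this value at a special point, and hence at a general one. So $\dim Y_{n,k,d}=N_{n,d}-\max\{c,0\}$. For $d\leq2$ a single Gaussian already fills the moment space.
\end{proof}

\begin{corollary}\label{cor:hess}
Let $d\geq4$ and let $(\lambda,L)$ be general. If $c\geq0$, then $T=\bigoplus_i(\CC\oplus V)e^{L_i}\oplus Uy$. If $c\geq1$ and $k\geq m+2$, then a general $f\in K(\lambda,L)$ has nondegenerate Hessian at every $p_i$.
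\end{corollary}

\begin{proof}
The first statement is a dimension count. The spaces $K(\lambda,L)$ form a vector bundle near the point \eqref{eq:triple}. So Proposition \ref{prop:fat}(c) gives the second statement at $p_k$, and symmetry gives it at every $p_i$.
\end{proof}

\subsection{As many moments as parameters}

For $n=1$, the case $c=0$ is governed by Lindsay's polynomial of degree $\binom{k+1}{2}$ in the variance \cite{Li}. In any dimension, we produce two solutions by letting two components collide. Collisions were used for the analogous Waring problem in \cite{GM}.

\begin{proposition}\label{prop:perfect}
If $d\geq4$, $k\geq2$ and $c=0$, then the mixture is not rationally identifiable.
\end{proposition}

\begin{proof}
Consider the distribution of mean zero supported on the two roots of $z^2-\xi z-\zeta$. Its $j$-th cumulant $\kappa_j$ is a polynomial in $\xi,\zeta$, homogeneous of degree $j$ for the weights $\deg\xi=1$ and $\deg\zeta=2$. The first ones are $\kappa_2=\zeta$, $\kappa_3=\xi\zeta$ and $\kappa_4=\xi^2\zeta-2\zeta^2$.

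Put $\zeta=\tau\beta$ and $\xi=\tau\alpha/\beta$. Let $F$ be the moment generating function of this distribution, evaluated at a linear form $L_0=u_1+\sum_{\nu\geq2}t_\nu u_\nu$. Then
\[
e^{-\zeta L_0^2/2}F=1+\tau^2\big(\tfrac16\alpha L_0^3-\tfrac1{12}\beta^2L_0^4\big)+O(\tau^3).
\]
For $a\in\CC$, $v\in V$ and $Q\in U$, consider the mixture with $k$ components
\[
y_\tau=e^{\tau^2Q-\zeta L_0^2/2}\Big((1+\tau^2a)e^{\tau^2v}F+\tau^2\sum_{i\geq3}\lambda_ie^{L_i}\Big).
\]
For $\beta\neq0$, the quotient $(y_\tau-1)/\tau^2$ is holomorphic at $\tau=0$, with value
\[
\Psi=a+v+Q+\tfrac16\alpha L_0^3-\tfrac1{12}\beta^2L_0^4+\sum_{i\geq3}\lambda_ie^{L_i}.
\]
This is a polynomial map in $\beta^2$ and $N_{n,d}-1$ further parameters. Take $\beta^2=0$ and $L_0=u_1$, with the other parameters general. There the image of $d\Psi$ has annihilator $\cL_{n,d}(3^+,2^{k-2})$, which is zero by Proposition \ref{prop:fat}(b).

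So $d\Psi$ is invertible at some point with $\beta\neq0$. It is also invertible at the point obtained by replacing $\beta$ with $-\beta$, which has the same image. Fix a small $\tau\neq0$. By the inverse function theorem, every element of some nonempty Euclidean open subset of $R_d$ has two decompositions, one near each of these points. Their quadrics are close to $-\tau\beta L_0^2/2$ and $\tau\beta L_0^2/2$, relative to $|\tau|$, so they are different.
\end{proof}

\subsection{Mixtures with many components}

We now turn to $c\geq1$. Failure of uniqueness gives a family of pairs of decompositions.

\begin{lemma}\label{lem:gamma}
Let $d\geq4$ and $c\geq1$, and suppose the mixture is not rationally identifiable. Then there is an irreducible $GL(V)$-invariant variety $\Gamma$ of solutions $(\lambda,L,\lambda',L',q)$ of
\begin{equation}\label{eq:two}
y=\sum_{i=1}^k\lambda_ie^{L_i}=e^q\sum_{j=1}^k\lambda'_je^{L'_j}
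\end{equation}
whose projections to $(\lambda,L)$ and to $(\lambda',L')$ are dominant and generically finite. At a general point of $\Gamma$:
\begin{enumerate}[(i)]
\item $q\neq0$;
\item $(\CC\oplus V)e^{q+L'_j}\subseteq T$ for all $j$, and $e^{q(\partial)}$ maps $K(\lambda,L)$ onto $K(\lambda',L')$;
\item the tangent space of $\Gamma$ is the solution space of the linearization of \eqref{eq:two}.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:dim}, the moment map is an unramified covering over a smooth dense open subset of $Y_{n,k,d}$. Take a component of the fiber product of this covering with itself that is not the graph of a relabelling. Its closure is invariant under the connected groups $U$ and $GL(V)$. Using $U$ to make the first quadric zero, we obtain $\Gamma$. Statement (i) follows from Theorem \ref{thm:known}(ii). The differentials of the moment map at the two decompositions are isomorphisms onto the same tangent space, which gives (ii) and (iii).
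\end{proof}

\begin{lemma}\label{lem:mono}
Let $d\geq4$ and $c_{n,k,d}\geq1$. If rational identifiability holds for $(n',k,d')$ with $1\leq n'\leq n$ and $d'\leq d$, then it holds for $(n,k,d)$.
\end{lemma}

\begin{proof}
Otherwise take a general point of $\Gamma$. Apply a general linear map $V\to\CC^{n'}$ to \eqref{eq:two} and truncate at order $d'$. This gives two decompositions of a general point of $Y_{n',k,d'}$, so $q$ maps to zero. As the linear map is general, $q=0$, a contradiction.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:many}
If $d\geq4$, $c\geq1$ and $k\geq m+2$, then the mixture is rationally identifiable.
\end{proposition}

\begin{proof}
Suppose not, and fix a general point of $\Gamma$. Let $\rho\geq1$ be the rank of $q$. By invariance, the image of $\Gamma$ in $U$ is dense in the variety of quadrics of rank at most $\rho$. This variety has dimension
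\[
m'=\tfrac12\rho(2n-\rho+1)=m-\tbinom{n-\rho+1}{2}\leq m-(n-\rho).
\]
Index the $2k$ vectors $\lambda_ie^{L_i}$ and $-\lambda'_je^{q+L'_j}$ as $w_\alpha$, $\alpha\in\Omega$, so that $\sum w_\alpha=0$. Let $\Gamma_q$ be the fiber of $\Gamma$ over $q$. It is smooth at our point, and its tangent space is
\[
C=\Big\{(a,v)\in(\CC\oplus V)^\Omega:\sum_\alpha(a_\alpha+v_\alpha)w_\alpha=0\Big\},\qquad\dim C=(n+1)k-m'.
\]
Here $a_\alpha$ is the logarithmic derivative of a weight and $v_\alpha$ is the derivative of a mean.

\medskip\noindent\emph{Step 1: there are many linear relations.}
Let $\Lambda=\{\mu\in\CC^\Omega:\sum\mu_\alpha w_\alpha=0\}$ and $\ell=\dim\Lambda$. Take a general $f\in K(\lambda,L)$. By Lemma \ref{lem:gamma}(ii) it annihilates each $(\CC\oplus V)w_\alpha$. By the same lemma and Corollary \ref{cor:hess}, each quadratic form $B_\alpha(v)=\langle v^2w_\alpha,f\rangle$ on $V$ is nondegenerate.

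Differentiate $\sum w_\alpha=0$ twice along a curve in $\Gamma_q$ with tangent vector $(a,v)$, and pair with $f$. This gives $\sum B_\alpha(v_\alpha)=0$. So the projection of $C$ to $V^\Omega$ is isotropic for $\bigoplus B_\alpha$, and has dimension at most $kn$. The kernel of the projection is $\Lambda$. Hence
\begin{equation}\label{eq:ell}
\ell\geq k-m'\geq2+n-\rho .
\end{equation}

\noindent\emph{Step 2: the relations split the tangent space.}
Call $\alpha,\beta\in\Omega$ equivalent if $\mu_\alpha=\mu_\beta$ for all $\mu\in\Lambda$. Let $\sigma$ be the number of classes, and let $E\subseteq\CC^\Omega$ be the algebra of functions that are constant on the classes. It is generated by $\Lambda$. Near our general point, $\ell$ and the classes do not change. For a class $\chi$ put $D_\chi=\sum_{\alpha\in\chi}w_\alpha$. Let $\cD$ be the span of the $D_\chi$, so that $D:=\dim\cD=\sigma-\ell$. Define
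\[
\widetilde C=\Big\{(a,v):\sum_\alpha(a_\alpha+v_\alpha)w_\alpha\in\cD\Big\}=C+(E\oplus0),\qquad\dim\widetilde C=(n+1)k-m'+D .
\]
Let $\mu\in\Lambda$ and $(a,v)\in C$. Extend $\mu$ to a family of relations along a curve in $\Gamma_q$ with tangent vector $(a,v)$. Differentiating gives
\[
\sum_\alpha(\dot\mu_\alpha+\mu_\alpha a_\alpha+\mu_\alpha v_\alpha)w_\alpha=0,\qquad\dot\mu\in E .
\]
Thus $\mu\cdot(a,v)\in\widetilde C$. It follows that $\widetilde C$ is an $E$-module, so $\widetilde C=\bigoplus_\chi\widetilde C_\chi$ with $\widetilde C_\chi$ supported on $\chi$.

The projection of $\widetilde C$ to $V^\Omega$ is the same as that of $C$, and its kernel is $E$. By isotropy, $\dim\widetilde C_\chi\leq1+n|\chi|/2$. So the numbers $\varepsilon_\chi=(n+1)|\chi|/2-\dim\widetilde C_\chi$ satisfy
\begin{equation}\label{eq:eps}
\varepsilon_\chi\geq\frac{|\chi|}2-1,\qquad\sum_\chi\varepsilon_\chi=m'-D .
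\end{equation}

\noindent\emph{Step 3: the two decompositions agree class by class.}
For $v\in V$, the translation vector with $a_\alpha=0$ and $v_\alpha=v$ for all $\alpha$ lies in $C$. Its component on $\chi$ lies in $\widetilde C$, which means that $vD_\chi\in\cD$. So $\cD$ is an ideal of $R_d$. It is proper, since $D<2k<N_{n,d}$.

Write $D_\chi=y_I-e^qy'_J$, where $y_I=\sum_{i\in I}\lambda_ie^{L_i}$ and $y'_J=\sum_{j\in J}\lambda'_je^{L'_j}$. The constant term of $D_\chi$ vanishes, and each of $\lambda$, $\lambda'$ is general. Hence $I$ and $J$ are both nonempty. Now \eqref{eq:eps} gives $\varepsilon_\chi\geq0$ and $D\leq m<N_{n,2}$.

An element whose lowest term has degree $j$ generates an ideal of dimension at least $N_{n,d-j}$. So the elements of $\cD$ have no terms of degree below $d-1$, and $d-1\geq3$. In particular $y_I$ and $e^qy'_J$ have the same second cumulants. This expresses $q$ as a difference of quadrics of ranks at most $|I|-1$ and $|J|-1$. Therefore
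\begin{equation}\label{eq:rho}
|\chi|\geq\rho+2,\qquad\varepsilon_\chi\geq\rho/2 .
\end{equation}
If $D>0$, then \eqref{eq:eps} and \eqref{eq:rho} give $\sigma<2m'/\rho=2n-\rho+1$. With \eqref{eq:ell} we get $D=\sigma-\ell\leq n-2<N_{n,1}$. So $\cD$ consists of forms of degree $d$. Put $d'=d$ if $D=0$, and $d'=d-1$ if $D>0$. We have shown that, on a neighbourhood of our point in $\Gamma$,
\begin{equation}\label{eq:class}
y_I=e^qy'_J\quad\text{in }R_{d'}\quad\text{for every class}.
\end{equation}

\noindent\emph{Step 4: each class gives a large fiber.}
Fix a class $\chi$ and put $h=\lceil|\chi|/2\rceil$. We claim that
\begin{equation}\label{eq:fiber}
\Delta_{n,h,d'}\geq m'-\varepsilon_\chi .
\end{equation}
By symmetry we may assume $|J|\geq|I|$. Project the tangent space of $\Gamma$ to the coordinates $\dot q$ and $(a_\alpha,v_\alpha)_{\alpha\in\chi}$. The projection of $C$ to the coordinates in $\chi$ is $\widetilde C_\chi$, because $(1,\dots,1)\in\Lambda$. So the image of the tangent space has dimension $m'+\dim\widetilde C_\chi$.

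By \eqref{eq:class}, the vectors of this image with vanishing $I$-coordinates lie in the kernel of the differential of $M_{n,|J|,d'}$ at $(\lambda'_J,L'_J,q)$. Since $(\lambda'_J,L'_J)$ is general, we obtain
\[
\Delta_{n,|J|,d'}\geq m'+\dim\widetilde C_\chi-(n+1)|I|=m'-\varepsilon_\chi+(n+1)\big(|J|-|\chi|/2\big).
\]
The quantity $\Delta_{n,j,d'}-(n+1)j=m-\dim Y_{n,j,d'}$ does not increase with $j$. As $|\chi|/2\leq h\leq|J|$, the claim follows.

\medskip\noindent\emph{Step 5: the contradiction.}
Suppose $D=0$. Since $h\leq k$, Theorem \ref{thm:dim} gives $\Delta_{n,h,d}=0$. By \eqref{eq:fiber}, $\varepsilon_\chi\geq m'$ for every class. There are $\sigma=\ell\geq2$ classes, and this contradicts \eqref{eq:eps}.

Suppose $D>0$. Then $\sigma\geq3$, so some class has $\varepsilon_\chi\leq(m'-1)/3$. By \eqref{eq:rho} this forces $m'\geq3$, and so $m'-\varepsilon_\chi>2$. By \eqref{eq:eps} we have $h\leq\varepsilon_\chi+3/2$, and so $h-n-1<m'-\varepsilon_\chi$. Moreover
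\[
h\leq\frac{m-1}3+\frac32=\frac{n^2+n+7}6\leq\frac{n^2+2n+6}6=\frac{N_{n,3}-m}{n+1},
\]
so $c_{n,h,3}\geq0$. Theorem \ref{thm:known}(iii) now gives $\Delta_{n,h,d-1}\leq\Delta_{n,h,3}<m'-\varepsilon_\chi$. This contradicts \eqref{eq:fiber}.
\end{proof}

\subsection{Mixtures with few components}

If $k\leq m+1$, then $c_{n,k,4}\geq c_{n,m+1,4}=\binom n3+\binom n4\geq0$. So moments of order four already give algebraic identifiability. We show that one more order gives uniqueness.

\begin{lemma}\label{lem:colon}
Let $n\geq2$, $k\leq m+1$ and $d=5$, and let $(\lambda,L)$ be general. If $z\in T$ and $Vz\subseteq T$, then $z\in A+Vy$.
\end{lemma}

\begin{proof}
Write $z=\sum(a_i+v_i)e^{L_i}+Qy$. Add general points with $\lambda_i=0$ and $v_i=0$ until there are $m+1$ points. The polynomials of degree at most two vanishing at all of them form a space $G$ of dimension $n$. Let $W$ be the kernel of $f\mapsto\sum\lambda_i\operatorname{Hess}f(p_i)$ on $\operatorname{Sym}^2G\otimes\langle1,x_1,\dots,x_n\rangle$. The products represented by $W$ lie in $K(\lambda,L)$, so
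\begin{equation}\label{eq:lin}
\Big\langle u_\nu\Big(Qy+\sum_iv_ie^{L_i}\Big),f\Big\rangle=0\qquad\text{for all }f\in W\text{ and all }\nu .
\end{equation}
This linear system in $(Q,v_1,\dots,v_{m+1})$ has the solutions $Q=0$, $v_i=\lambda_iv$ for $v\in V$. It suffices to show that there are no others.

Specialize to $\lambda=(1,0,\dots,0)$ and $p_1=0$, and let the other points be the vectors $e_\alpha$ and $e_\alpha+e_\beta$ with $\alpha<\beta$. Then $G$ still has dimension $n$, with basis $g_\alpha=x_\alpha^2-x_\alpha$. The Hessians of the $g_\alpha g_\beta$ at the origin span all symmetric matrices. So the spaces $W$ form a vector bundle near this configuration. By semicontinuity, it is enough to show that here \eqref{eq:lin} forces $Q=0$ and $v_i=0$ for $i\geq2$.

Put $\eta_{i\alpha}=2p_{i\alpha}-1=\pm1$. For $f=g_\alpha g_\beta x_\gamma\in W$, equation \eqref{eq:lin} reads
\begin{equation}\label{eq:cube}
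\partial_\nu Q(\partial)(x_\alpha x_\beta x_\gamma)+\sum_ip_{i\gamma}\eta_{i\alpha}\eta_{i\beta}(\delta_{\nu\alpha}v_{i\beta}+\delta_{\nu\beta}v_{i\alpha})=0 .
\end{equation}
Taking $\nu=\gamma\notin\{\alpha,\beta\}$ gives $Q(\partial)(x_\alpha x_\beta)=0$. For $n\geq3$ this shows $Q=0$.

For $n=2$ it shows $Q=Q_{12}u_1u_2$. Let $\phi_{10},\phi_{01},\phi_{11}$ be the values of $\eta_{i1}v_{i1}$ at the three nonzero points. The equations with $\beta=1$ and $\nu=\alpha$ are
\[
\phi_{10}+\phi_{11}=0,\qquad\phi_{11}-\phi_{10}=0,\qquad Q_{12}-\phi_{01}+\phi_{11}=0,\qquad2Q_{12}+\phi_{01}+\phi_{11}=0 .
\]
So $Q=0$ in this case too.

Now \eqref{eq:cube} with $\nu=\alpha$ says that $i\mapsto\eta_{i\beta}v_{i\beta}$ is orthogonal to all the functions $x_\gamma(2x_\alpha-1)$. These span the functions on the $m$ nonzero points. Hence $v_i=0$ for $i\geq2$.
\end{proof}

\begin{proposition}\label{prop:few}
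If $n\geq2$, $k\leq m+1$ and $d=5$, then the mixture is rationally identifiable.
\end{proposition}

\begin{proof}
Otherwise take a general point of $\Gamma$ and put $z=e^{q+L'_1}$. By Lemmas \ref{lem:gamma}(ii) and \ref{lem:colon}, we have $z=\sum a_ie^{L_i}+vy$ with $v\in V$. Choose $\partial=\partial/\partial u_\nu$ with $\partial q\neq0$.

We now work in $R_4$, where the sum in Corollary \ref{cor:hess} is direct. Both $z$ and $\partial z=(\partial q+\partial L'_1)z$ lie in $T_0$, so $(\partial q)z\in T_0$. The component of $(\partial q)z$ in $Uy$ is $(\partial q)vy$, so $v=0$. Then $z$ and $\partial z$ lie in $A$, and so $\sum a_i(\partial q)e^{L_i}\in A$. This forces all $a_i=0$. Thus $z=0$, which is absurd.
\end{proof}

When the means are affinely independent, order four is enough.

\begin{proposition}\label{prop:simplex}
If $k=n+1\geq3$ and $d=4$, then the mixture is rationally identifiable.
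\end{proposition}

\begin{proof}
Otherwise take a general point of $\Gamma$. Rescale and translate so that both discrete distributions have total weight $1$ and mean $0$. They have the same cumulant tensors $\kappa_3$ and $\kappa_4$. Their covariance matrices $S$ and $S'$ are invertible, and $S\neq S'$ because $q\neq0$.

The functions $1,x_1,\dots,x_n$ form a basis of the functions on $\{p_i\}$. So a quadratic form $P$ satisfies $\kappa_3(P,\cdot)=\sum\lambda_iP(p_i)p_i=0$ exactly when it is constant on the $p_i$. For such $P$, viewed as a symmetric matrix,
\[
\kappa_4(P,\cdot,\cdot)=\sum_i\lambda_iP(p_i)p_ip_i^t-\operatorname{tr}(PS)S-2SPS=-2SPS .
\]
The same holds for the second decomposition. Hence $SPS=S'PS'$, that is, $g=S'S^{-1}$ preserves $P$.

Next put $w=\kappa_3(u,u,\cdot)$. Expanding $(u\cdot x)^2$ in the above basis gives $\kappa_4(u,u,u,u)=w^tS^{-1}w-2(u^tSu)^2$. Therefore
\begin{equation}\label{eq:quartic}
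w^t(S^{-1}-S'^{-1})w=2(u^tSu)^2-2(u^tS'u)^2 .
\end{equation}
If $S'=-S$, then $w^tS^{-1}w$ vanishes identically. This fails for real points with positive weights, so it fails in general. Thus $g\neq\pm1$.

Let $n\geq3$. The $n+1$ points $[p_i]\in\mathbb P^{n-1}$ are cut out by quadrics, so $gp_i=b_ip_{\pi(i)}$ for a permutation $\pi$ and scalars $b_i$. Some $P$ equals $1$ at every $p_i$, so $b_i=\pm1$. The only linear relation among the $p_i$ is $\sum\lambda_ip_i=0$, so the ratio $b_i\lambda_i/\lambda_{\pi(i)}$ does not depend on $i$. For general $\lambda$ this forces $\pi=\mathrm{id}$ and $g=\pm1$, a contradiction.

Let $n=2$, and let $P$ be the form equal to $1$ at the three points. Then $\operatorname{tr}(PS)=1$. In general $P$ is nondegenerate and $PS$ has distinct eigenvalues. This is shown by the points $(0,1)$, $(\pm\cos\vartheta,-\sin\vartheta)$, for which $P=1$ and $S=\operatorname{diag}(1-\sin\vartheta,\sin\vartheta)$.

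So we may choose coordinates with $P=1$ and $S=\operatorname{diag}(s_1,s_2)$, where $s_1^2\neq s_2^2$. From $S'^2=S^2$ and $S'\neq\pm S$ we get $S'=\operatorname{diag}(s_1,-s_2)$, after possibly swapping the coordinates. Then \eqref{eq:quartic} shows that $w_2$ is a multiple of $u_1u_2$. So the moments of $\sum\lambda_i\delta_{p_i}$ up to order three are invariant under $x_2\mapsto-x_2$. These moments give the multiplication table of the functions on $\{p_i\}$, so they determine the weighted points. The reflection therefore exchanges two points of equal weight, which is impossible for general $\lambda$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:rat}
Let $k\geq2$, and exclude the finitely many cases with
\begin{equation}\label{eq:open}
d=4,\qquad c\geq1,\qquad n+2\leq k\leq\min\{m+1,29\}.
\end{equation}
Then a general homoscedastic mixture of $k$ Gaussians in dimension $n$ is rationally identifiable from its moments up to order $d$ if and only if
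\[
d\geq4,\qquad(k,d)\neq(2,4)\qquad\text{and}\qquad(n+1)\Big(k+\frac n2\Big)<\binom{n+d}{d}.
\]
\end{theorem}

\begin{proof}
The last inequality says that $c\geq1$. We first show that the conditions are necessary. Let $d\leq3$, and normalize so that $\sum\lambda_i=1$ and $\sum\lambda_iL_i=0$. For a primitive cube root of unity $\omega$, replace $L_i$ by $\omega L_i$ and $q$ by $q+\frac12(1-\omega^2)\sum\lambda_iL_i^2$. This changes $q$ but not the first three cumulants. For $d\geq4$, necessity follows from a dimension count if $c<0$, from Proposition \ref{prop:perfect} if $c=0$, and from Theorem \ref{thm:known}(iv) if $(k,d)=(2,4)$.

Now assume the conditions. Proposition \ref{prop:many} covers $k\geq m+2$, so let $k\leq m+1$. If $d\geq5$, apply Proposition \ref{prop:few} and Lemma \ref{lem:mono} when $n\geq2$, and Theorem \ref{thm:known}(iv) when $n=1$. If $d=4$ and $3\leq k\leq n+1$, apply Proposition \ref{prop:simplex} and Lemma \ref{lem:mono}.

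There remains the case $d=4$, $k\geq30$. Let $n'\leq n$ be minimal with $c_{n',k,4}\geq1$. By Proposition \ref{prop:many} and Lemma \ref{lem:mono}, it suffices to show that $k\geq\binom{n'+1}2+2$. This is clear for $n'\leq7$. For $n'\geq8$, the inequality $c_{n'-1,k,4}\leq0$ gives
\[
k-\binom{n'+1}2-1\geq\frac{(n'+1)(n'^2-7n'-6)}{24}>0 .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:con}

Theorem \ref{thm:dim} and the results of \cite{AAR} for $d=3$ give the dimension of every homoscedastic moment variety. Theorem \ref{thm:rat} decides rational identifiability outside the finite set \eqref{eq:open}.

Real means, positive weights and positive definite covariance matrices form a Zariski dense set of parameters. So our uniqueness statements hold for all actual mixtures outside a set of measure zero. The non-uniqueness statements concern complex solutions, and positivity may still single out one of them, as it does for $k=2$ and $d=4$ in \cite{AAR}.

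In the cases \eqref{eq:open} we know that there are finitely many solutions at order four and exactly one at order five. Proposition \ref{prop:many} and Lemma \ref{lem:mono} also give uniqueness at order four for $k=17,18$ and $23\leq k\leq26$. We have not decided the others.

\begin{question}
Does rational identifiability hold in all the cases \eqref{eq:open}? In particular, does it hold for seven Gaussians in $\mathbb R^3$, where there are $34$ moments of order at most four and $33$ parameters?
\end{question}

\end{document}
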